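\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{JRT}{J\'onsson's Representation Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cml}{complemented modular lattice}
\newcommand{\scml}{sectionally complemented modular lattice}
\newcommand{\Ban}{Ba\-na\-schew\-ski}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\res}{{\restriction}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}

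\begin{document}

\title[Ideals of complemented modular lattices]{Ideals of complemented modular lattices and Banaschewski traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every von Neumann regular ring is an ideal in a unital one. Wehrung asked in 2009 whether, likewise, every \scml\ is an ideal in a \cml. We answer this in the negative and identify the obstruction:
\begin{itemize}
\item There is a counterexample of cardinality~$\aleph_1$ in the variety generated by~$M_3$. Both the cardinality and the variety are the least possible.
\item A \scml\ is a \emph{neutral} ideal in a \cml\ if{f} it has a \Ban\ trace.
\item A \scml~$L$ with a large $4$-frame is an ideal in a \cml\ if{f} every principal ideal of~$L$ has a complement in the ideal lattice of~$L$. Without the frame this equivalence fails.
\item Every countable \cml\ of infinite length with a large $4$-frame is a large principal ideal in a counterexample of cardinality~$\aleph_1$.
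\end{itemize}
We also answer Wehrung's question on relatively complemented lattices, by proving that \emph{The face lattice of the cube has no \Ban\ function}.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Fuchs and Halperin proved in~\cite{FuHa} that every von Neumann regular ring~$R$ is a two-sided ideal in a regular ring with unit. It follows that the lattice~$\LL(R)$ of principal right ideals of~$R$, which is sectionally complemented and modular, is a neutral ideal in a \cml. Lattices isomorphic to some~$\LL(R)$ are called \emph{coordinatizable}. For a lattice without unit, the general representation result, due to J\'onsson~\cite{Jons62}, provides a module rather than a ring (see Section~\ref{S:Basic} for the terminology).

\begin{JRT}
Every \scml\ with a large $4$-frame is isomorphic to the lattice of finitely generated submodules of a locally projective module over a regular ring.
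\end{JRT}

J\'onsson also showed that such a lattice is coordinatizable if it has a countable cofinal subset. Wehrung~\cite{Weh1} explained this by means of \emph{\Ban\ traces}, which are coherent choices of relative complements. He proved that a trace always yields an embedding as a neutral ideal into a \cml, and that in the presence of a large $4$-frame, having a trace is equivalent to being coordinatizable. His paper ends with three problems. The second was solved by Mokri\v{s} and R\r{u}\v{z}i\v{c}ka~\cite{MoRu}. We solve the other two.

The first problem asks whether the theorem of Fuchs and Halperin holds for all \scml s, either for ideals or for neutral ideals. In~\cite{Weh2}, Wehrung constructed a non-coordinatizable \scml\ with a large $4$-frame. That lattice is an ideal in a \cml, so it leaves the question for ideals open. We prove the following (Theorem~\ref{T:M3}):
\begin{quote}\em
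There is a \scml\ of cardinality~$\aleph_1$, in the variety generated by~$M_3$, that is not isomorphic to an ideal of any \cml.
\end{quote}
A variant of the construction gives a regular ring of index of nilpotence~$2$ without a \Ban\ function (Corollary~\ref{C:Index2}). The example in~\cite{Weh2} has index~$3$, and index~$1$ is impossible.

We then determine when an embedding exists. For neutral ideals, Wehrung's sufficient condition is also necessary (Theorem~\ref{T:Neutral}). For arbitrary ideals, call a lattice \emph{split} if each of its principal ideals has a complement in its ideal lattice. Our main positive result (Theorem~\ref{T:Criterion}) is the following:
\begin{quote}\em
A \scml\ with a large $4$-frame is an ideal in a \cml\ if{f} it is split.
\end{quote}
Among \scml s with a large $4$-frame, we thus have
\[
\text{coordinatizable}\iff\text{neutral ideal}\implies\text{ideal}\iff\text{split},
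\]
where ``ideal'' refers to a \cml. The middle implication is strict by~\cite{Weh2}. Non-split lattices are abundant: we prove that a countable \cml\ with a large $4$-frame is a large principal ideal in a non-split lattice exactly when it has infinite length (Theorem~\ref{T:Dichotomy}). So over a countable base, the countability assumption in J\'onsson's coordinatization result can be dropped only in the case of classical projective geometry.

Without frames we do not obtain a characterization of the ideals of \cml s. We show in Theorem~\ref{T:M7} that being split is then no longer sufficient.

The third problem of~\cite{Weh1} asks whether every countable, bounded, relatively complemented lattice has a \Ban\ function. We prove that a \Ban\ function on the face lattice of a polytope must be a dual automorphism (Theorem~\ref{T:Polytope}), which gives finite counterexamples.

Several of our tools come from elsewhere. Attaching generators along the branches of a tree is a standard way to build almost free modules; for flat Mittag-Leffler modules see Bazzoni and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{BaSt} and Sl\'avik and Trlifaj~\cite{SlTr}. The module in Proposition~\ref{P:Tree} is of that kind. The modules with split lattices are Zelmanowitz's regular modules~\cite{Zelm}, and Proposition~\ref{P:Swindle} is a form of the Eilenberg swindle. Fixed point arguments on order complexes are due to Baclawski and Bj\"orner~\cite{BaBj}.

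\section{Basic concepts}\label{S:Basic}

We follow~\cite{GLT2} for lattices and~\cite{Good} for regular rings. The lattice of length two with~$n$ atoms is denoted by~$M_n$. We set $L\dnw a:=\setm{x\in L}{x\leq a}$, and we identify each $a\in L$ with the element~$L\dnw a$ of the ideal lattice~$\Id L$. If~$L$ is modular, then so is~$\Id L$. We write $z=x\oplus y$ if $x\wedge y=0$ and $x\vee y=z$. In a modular lattice, two comparable complements of the same element are equal.

A lattice with zero is \emph{sectionally complemented} if all its principal ideals are complemented lattices. Elements~$x$ and~$y$ are \emph{perspective} if $x\oplus z=y\oplus z$ for some~$z$. An ideal~$I$ is \emph{neutral} if, together with any two further ideals, it generates a distributive sublattice of~$\Id L$. In a \scml, this holds if{f}~$I$ is closed under perspectivity, if{f}~$I$ is the zero class of a congruence. An element is \emph{large} if no proper neutral ideal contains it. A \emph{large $4$-frame} is given by four independent, pairwise perspective, large elements.

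A \emph{\Ban\ function} on a bounded lattice is an antitone map sending each element to one of its complements. A \emph{\Ban\ trace} on a lattice~$L$ with zero is a family $(a_i^j\mid i\leq j\text{ in }\Lambda)$ in~$L$, indexed by an upward directed poset~$\Lambda$ with zero, such that the elements~$a_0^i$ are cofinal in~$L$ and $a_i^k=a_i^j\oplus a_j^k$ whenever $i\leq j\leq k$. We shall use Corollary~5.4, Proposition~6.1, Theorem~5.3, and Theorem~6.6 of~\cite{Weh1}, which read as follows.

\begin{theorem}[Wehrung]\label{T:Weh}
Let~$L$ be a \scml.
\begin{enumerate}
\item If~$L$ has a countable cofinal subset, or is coordinatizable, then it has a \Ban\ trace.
\item If~$L$ has a \Ban\ trace, then it is a neutral ideal in a \cml.
\item If~$L$ has a \Ban\ trace and a large $4$-frame, then it is coordinatizable.
\end{enumerate}
\end{theorem}

Modules are right modules over a unital regular ring~$R$. Every finitely generated submodule of a projective module is a direct summand, and the finitely generated submodules of a finitely generated projective module form a complemented sublattice of its submodule lattice \cite[Theorems~1.11 and~2.3]{Good}. A module~$M$ is \emph{locally projective} if all its finitely generated submodules are projective. These submodules then form a \scml~$\LL(M)$, and we identify $\Id\LL(M)$ with the lattice of all submodules of~$M$.

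\begin{lemma}\label{L:Large}
If~$U$ is a submodule of a locally projective module~$M$ and $U\cong R$, then~$U$ is large in~$\LL(M)$.
\end{lemma}

\begin{proof}
Let $x\in M$ and write $xR=(xR\cap U)\oplus Y$. The module~$Y$ is cyclic and projective, so it is isomorphic to a submodule~$Y'$ of~$U$. Since $Y\cap Y'=0$, the graph of an isomorphism shows that~$Y$ and~$Y'$ are perspective. Hence~$xR$ belongs to the neutral ideal generated by~$U$.
\end{proof}

\section{Neutral ideals and \Ban\ traces}\label{S:Neutral}

\begin{definition}
A \scml~$L$ is \emph{split} if for each $a\in L$ there is $C\in\Id L$ such that $L=a\oplus C$.
\end{definition}

Thus~$\LL(M)$ is split if{f} every finitely generated submodule of~$M$ is a direct summand.

\begin{lemma}\label{L:Split}
Let~$L$ be a \scml\ and let $a\in L$.
\begin{enumerate}
\item If $L=a\oplus C$ in~$\Id L$ and $a\leq z\in L$, then $z\wedge C\in L$ and $z=a\oplus(z\wedge C)$.
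\item If~$L$ is an ideal in a \cml~$K$ and $a\oplus c=1$ in~$K$, then $L=a\oplus(L\dnw c)$. In particular, every ideal of a \cml\ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Choose $c\in C$ with $z\leq a\vee c$. By modularity, $z\wedge c$ and $z\wedge C$ are both complements of~$a$ in the interval $[0,z]$ of~$\Id L$. They are comparable, hence equal.

(2). For $a\leq z\in L$ we have $z=a\vee(z\wedge c)$, and $z\wedge c\in L\dnw c$.
\end{proof}

A trace exists as soon as the complementary ideals can be chosen in a directed way.

\begin{lemma}\label{L:Directed}
Let~$L$ be a \scml\ and let~$\cC$ be a downward directed set of ideals of~$L$. Suppose that each member of~$\cC$ has a principal complement in~$\Id L$, and that for each $x\in L$ there is $C\in\cC$ with $x\wedge C=0$. Then~$L$ has a \Ban\ trace.
\end{lemma}

\begin{proof}
Let~$\Lambda$ be the set of pairs $i=(a_i,C_i)$ with $a_i\in L$, $C_i\in\cC\cup\set{L}$, and $L=a_i\oplus C_i$. Put $i\leq j$ if $a_i\leq a_j$ and $C_j\subseteq C_i$. The least element of~$\Lambda$ is $(0,L)$.

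Let $x\in L$ and $C\in\cC$ satisfy $x\wedge C=0$. We claim that $(e,C)\in\Lambda$ for some $e\geq x$. Take a complement $y\in L$ of~$C$ and set $z:=x\vee y$. By Lemma~\ref{L:Split}(1), the ideal $t:=z\wedge C$ is principal. Choose~$w$ with $z=x\oplus t\oplus w$ and set $e:=x\vee w$. Then $e\wedge C=e\wedge t=0$ and $e\vee C=z\vee C=L$, which proves the claim.

It follows that the~$a_i$ are cofinal in~$L$. It also follows that~$\Lambda$ is directed: given~$i$ and~$j$, apply the claim to $x:=a_i\vee a_j$ and a member of~$\cC$ that is contained in $C_i\cap C_j$ and disjoint from~$x$.

For $i\leq j$, set $a_i^j:=a_j\wedge C_i$. This belongs to~$L$ by Lemma~\ref{L:Split}(1), and $a_0^j=a_j$. If $i\leq j\leq k$, then $a_i^j\wedge a_j^k\leq a_j\wedge C_j=0$, while by modularity
\[
a_i^j\vee a_j^k=\bigl(a_j\vee(a_k\wedge C_j)\bigr)\wedge C_i=a_k\wedge C_i=a_i^k.\qedhere
\]
\end{proof}

\begin{theorem}\label{T:Neutral}
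A \scml~$L$ is a neutral ideal in some \cml\ if{f} it has a \Ban\ trace. If~$L$ has a large $4$-frame, then this holds if{f}~$L$ is coordinatizable.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:Weh}, we need only produce a trace when~$L$ is the zero class of a congruence~$\equiv$ of a \cml~$K$. If $a\oplus c=1$ in~$K$, then $a\in L$ if{f} $c\equiv1$. By Lemma~\ref{L:Split}(2), the downward directed set $\cC:=\setm{L\dnw c}{c\equiv1}$ therefore satisfies the assumptions of Lemma~\ref{L:Directed}.
\end{proof}

\section{Counterexamples in the variety generated by $M_3$}\label{S:M3}

Write $M_3=\set{0,a,b_0,b_1,1}$, and let~$\sigma$ be the automorphism that fixes~$a$ and exchanges~$b_0$ and~$b_1$. Let~$T$ be the set of finite binary sequences and fix a set $X\subseteq2^\omega$ of cardinality~$\aleph_1$. The \emph{branch} of $\eta\in X$ is $[\eta]:=\setm{\eta\res n}{n<\omega}$. Let~$G$ be either $\set{0,a}$ or $\set{0,1}$.

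Let $H\subseteq X$ be finite and let~$m$ be large enough for the sequences $\eta\res m$, with $\eta\in H$, to be distinct. Denote by $L_G(H,m)$ the set of all maps $x\colon T\to M_3$ for which there are $g\in G$ and $c_\eta\in M_3$, for $\eta\in H$, such that for every $s\in T$ of length $n\geq m$,
\[
x(s)=\begin{cases}
\sigma^{\eta(n)}(c_\eta),&\text{if }s=\eta\res n\text{ with }\eta\in H,\\
g,&\text{if there is no such }\eta.
\end{cases}
\]
This is a $0$-sublattice of~$M_3^T$, isomorphic to the product of~$G$ and a finite power of~$M_3$. Since~$\sigma$ fixes~$G$ pointwise, it increases with~$H$ and~$m$. The union~$L_G$ of all $L_G(H,m)$ is therefore a \scml\ of cardinality~$\aleph_1$, in the variety generated by~$M_3$. If $G=\set{0,1}$, then it is complemented.

\begin{lemma}\label{L:NoGamma}
There is no map $\gamma\colon T\to\set{b_0,b_1}$ that agrees, on each branch~$[\eta]$ with $\eta\in X$, with some element of~$L_G$.
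\end{lemma}

\begin{proof}
Suppose that~$\gamma$ is such a map. For each $\eta\in X$ there are $c_\eta\in\set{b_0,b_1}$ and $m_\eta<\omega$ such that $\gamma(\eta\res n)=\sigma^{\eta(n)}(c_\eta)$ for all $n\geq m_\eta$. As~$X$ is uncountable, two distinct $\eta,\nu\in X$ have the same~$c$, the same~$m$, and $\eta\res m=\nu\res m$. Let~$n$ be least with $\eta(n)\neq\nu(n)$. Then $n\geq m$ and $\eta\res n=\nu\res n$, so $c=\sigma(c)$, a contradiction.
\end{proof}

\begin{theorem}\label{T:M3}
The lattice $L_{\set{0,a}}$ is not split, so it is not isomorphic to an ideal of any \cml. The \cml\ $L_{\set{0,1}}$ has no \Ban\ function.
\end{theorem}

\begin{proof}
Let~$S$ be a singleton of~$T$ or a branch~$[\eta]$ with $\eta\in X$, and let $c\in\set{a,1}$. The map~$c_S$ with value~$c$ on~$S$ and~$0$ elsewhere belongs to~$L_G$.

Let $G=\set{0,a}$. The constant map~$\bar a$ with value~$a$ belongs to~$L_G$. Suppose that it has a complement~$C$ in~$\Id L_G$. By Lemma~\ref{L:Split}(1), $z_S:=(\bar a\vee1_S)\wedge C$ is an element of~$L_G$ with $\bar a\oplus z_S=\bar a\vee1_S$. Hence $z_S(s)\in\set{b_0,b_1}$ for all $s\in S$. If $s\in[\eta]$, then $z_{\set{s}}\leq z_{[\eta]}$, so these two maps agree at~$s$. The map $\gamma\colon s\mapsto z_{\set{s}}(s)$ contradicts Lemma~\ref{L:NoGamma}. Now apply Lemma~\ref{L:Split}(2).

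Let $G=\set{0,1}$ and suppose that~$f$ is a \Ban\ function on~$L_G$. Again, $z_S:=f(a_S)$ takes its values on~$S$ in $\set{b_0,b_1}$. If $s\in[\eta]$, then $z_{[\eta]}\leq z_{\set{s}}$, and we reach the same contradiction.
\end{proof}

The cardinality~$\aleph_1$ is optimal for both statements, by Theorem~\ref{T:Weh} and \cite[Theorem~4.1]{Weh1}. So is the variety:

\begin{corollary}
For a variety~$\mathcal{V}$ of modular lattices, the following are equivalent:
\begin{enumerate}
\item every sectionally complemented member of~$\mathcal{V}$ is an ideal in a \cml;
\item every complemented member of~$\mathcal{V}$ has a \Ban\ function;
\item every member of~$\mathcal{V}$ is distributive.
\end{enumerate}
\end{corollary}

\begin{proof}
If (3) fails, then $M_3\in\mathcal{V}$ and Theorem~\ref{T:M3} applies. Conversely, every generalized Boolean lattice is an ideal in a Boolean lattice, and Boolean complementation is antitone.
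\end{proof}

\begin{corollary}\label{C:Index2}
There is a unital, locally finite, regular $\FF_2$-algebra~$R$, of cardinality~$\aleph_1$ and index of nilpotence~$2$, such that~$\LL(R)$ has no \Ban\ function.
\end{corollary}

\begin{proof}
Repeat the construction of~$L_G$, replacing~$M_3$ by the ring of $2\times2$ matrices over~$\FF_2$, the set~$G$ by the scalar matrices, and~$\sigma$ by conjugation with $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The result is a directed union~$R$ of finite semisimple rings of index at most~$2$. Taking column spaces pointwise gives an isomorphism from~$\LL(R)$ onto~$L_{\set{0,1}}$.
\end{proof}

\section{Split lattices with a large frame}\label{S:Criterion}

The complements in a split lattice need not form a directed system. We shall make them do so by adding a free summand.

\begin{proposition}\label{P:Swindle}
Let~$M$ be a locally projective module such that~$\LL(M)$ is split. Then there is a free module~$F$ of infinite rank such that $\LL(M\oplus F)$ has a \Ban\ trace.
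\end{proposition}

\begin{proof}
Set $\Phi:=\Hom_R(M,R)$ and let~$F$ be free on elements~$f_{\varphi,n}$, for $(\varphi,n)\in\Phi\times\omega$. The module $N:=M\oplus F$ is locally projective. Let $\pi_{\varphi,n}\colon N\to R$ be the coordinate at~$f_{\varphi,n}$, and let $\pi_{\varphi,-1}$ be the extension of~$\varphi$ that vanishes on~$F$. Set
\[
\psi_{\varphi,n}:=\pi_{\varphi,n-1}+\pi_{\varphi,n},\qquad\text{for }(\varphi,n)\in\Phi\times\omega.
\]
For finite $S\subseteq\Phi\times\omega$, let $\Psi_S\colon N\to R^S$ have components~$\psi_{\varphi,n}$, for $(\varphi,n)\in S$. The kernels of the maps~$\Psi_S$ form a downward directed set. We verify the two assumptions of Lemma~\ref{L:Directed}.

On the free module with basis $(f_{\varphi,n}\mid(\varphi,n)\in S)$, the map~$\Psi_S$ has a unitriangular matrix. That module is therefore a finitely generated complement of $\ker\Psi_S$.

Now let $P\in\LL(N)$. Choose $P_0\in\LL(M)$, a finite $\Phi_0\subseteq\Phi$, and $m<\omega$ such that $P\subseteq P_0\oplus F_0$, where~$F_0$ is spanned by the~$f_{\varphi,n}$ with $\varphi\in\Phi_0$ and $n<m$. As~$P_0$ is a finitely generated projective direct summand of~$M$, we may enlarge~$\Phi_0$ so that its members have no common zero on $P_0\setminus\set{0}$. Set $S:=\Phi_0\times\set{0,\dots,m}$ and let $x\in P\cap\ker\Psi_S$. For $\varphi\in\Phi_0$ we have $\pi_{\varphi,m}(x)=0$, and descending induction gives $\pi_{\varphi,n}(x)=0$ for $-1\leq n\leq m$. Hence $x=0$.
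\end{proof}

\begin{theorem}\label{T:Criterion}
Let~$L$ be a \scml\ with a large $4$-frame. Then the following are equivalent:
\begin{enumerate}
\item $L$ is an ideal in a coordinatizable \cml;
\item $L$ is an ideal in a \cml;
\item $L$ is split.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is Lemma~\ref{L:Split}(2).

Assume (3). By J\'onsson's Representation Theorem, we may take $L=\LL(M)$ with~$M$ locally projective. Let~$F$ be given by Proposition~\ref{P:Swindle}. Then~$L$ is an ideal of $\LL(M\oplus F)$. By Lemma~\ref{L:Large}, four basis elements of~$F$ provide a large $4$-frame in $\LL(M\oplus F)$. By Theorem~\ref{T:Weh}(3), this lattice is isomorphic to~$\LL(S)$ for a regular ring~$S$. By~\cite{FuHa}, $S$ is an ideal in a unital regular ring~$S'$, and then~$\LL(S)$ is an ideal of~$\LL(S')$.
\end{proof}

\section{Non-split extensions of a given lattice}\label{S:Dichotomy}

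\begin{proposition}\label{P:Tree}
Let~$R$ be a unital regular ring that is not semisimple, with $|R|<2^{\aleph_0}$. Then there is a locally projective module~$M$, of cardinality~$|R|^+$, with a submodule that is isomorphic to~$R$ and is not a direct summand.
\end{proposition}

\begin{proof}
By \cite[Corollary~2.16]{Good}, $R$ contains nonzero orthogonal idempotents~$e_n$, for $n<\omega$. Let~$T$ be as in Section~\ref{S:M3} and take $X\subseteq2^\omega$ of cardinality~$|R|^+$. For $H\subseteq X$, let~$F_H$ be the free module on~$u$, the~$x_s$ for $s\in T$, and the~$y_\eta$ for $\eta\in H$. Let~$N_H$ be the submodule generated by the elements
\[
r_{\eta,n}:=\bigl(y_\eta-x_{\eta\res n}-\eta(n)u\bigr)e_n,\qquad\text{for }\eta\in H\text{ and }n<\omega.
\]
Set $M_H:=F_H/N_H$ and $M:=M_X$.

If a sum $\sum r_{\eta,n}t_{\eta,n}$ lies in~$F_H$ and $\eta\notin H$, then its $y_\eta$-coordinate $\sum_ne_nt_{\eta,n}$ is zero. By orthogonality, $r_{\eta,n}t_{\eta,n}=0$ for all~$n$. Hence $N_X\cap F_H=N_H$, and~$M$ is the directed union of the~$M_H$ with~$H$ finite.

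Fix a finite~$H$, and choose~$m$ such that the $\eta\res m$, for $\eta\in H$, are distinct. Set
\[
Q:=\bigoplus_{\eta\in H}\Bigl(\bigoplus_{n<m}y_\eta e_nR\ \oplus\ \bigoplus_{n\geq m}x_{\eta\res n}e_nR\Bigr).
\]
Then $F_H=Q\oplus P$, where~$P$ is the sum of the modules $y_\eta(1-e_0-\cdots-e_{m-1})R$ and $x_{\eta\res n}(1-e_n)R$, for $\eta\in H$ and $n\geq m$, of the remaining~$x_sR$, and of~$uR$. The projection onto~$Q$ sends~$r_{\eta,n}$ to~$y_\eta e_n$ if $n<m$, and to $-x_{\eta\res n}e_n$ if $n\geq m$. It therefore maps~$N_H$ isomorphically onto~$Q$, so $F_H=N_H\oplus P$. Thus $M_H\cong P$ is projective, and~$uR$ embeds into it. Consequently, $M$ is locally projective and its submodule~$uR$ is isomorphic to~$R$.

If~$uR$ were a direct summand, there would be $\varphi\colon M\to R$ with $\varphi(u)=1$. As $|X|>|R|$, there are distinct $\eta,\nu\in X$ with $\varphi(y_\eta)=\varphi(y_\nu)$. Let~$n$ be least with $\eta(n)\neq\nu(n)$. Applying~$\varphi$ to the relation $r_{\eta,n}-r_{\nu,n}=0$ gives $e_n=0$, a contradiction.
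\end{proof}

\begin{remark}
The bound on~$|R|$ is sharp. The ring $R=\FF_2^{\,\om}$ is self-injective, so its finitely generated projective modules are injective, and every~$\LL(M)$ over it is split.
\end{remark}

Call a \scml~$L$ an \emph{expansion} of~$A$ if $A\cong L\dnw a$ for some large element $a\in L$. A large $4$-frame of~$A$ is then a large $4$-frame of~$L$, because every neutral ideal of~$L$ meets~$L\dnw a$ in a neutral ideal.

\begin{theorem}\label{T:Dichotomy}
Let~$A$ be a \cml\ with a large $4$-frame and fewer than~$2^{\aleph_0}$ elements. Then the following are equivalent:
\begin{enumerate}
\item $A$ has finite length;
\item every expansion of~$A$ is coordinatizable;
\item every expansion of~$A$ is an ideal in a \cml.
\end{enumerate}
If~$A$ is countable and has infinite length, then it has a non-split expansion of cardinality~$\aleph_1$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). In an expansion~$L$, the elements of finite height form a neutral ideal that contains a large element. Hence every element of~$L$ is a finite join of atoms. Let~$B$ be a maximal independent set of atoms. Each atom lies below a finite join of members of~$B$. So the elements $a_i^j:=\bigvee(j\setminus i)$, for finite $i\subseteq j\subseteq B$, form a \Ban\ trace, and Theorem~\ref{T:Weh}(3) applies.

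(2)$\Rightarrow$(3) follows from Theorem~\ref{T:Weh}.

(3)$\Rightarrow$(1). Suppose that~$A$ has infinite length. By J\'onsson's Coordinatization Theorem~\cite{Jons60}, a \cml\ with a large $4$-frame is isomorphic to~$\LL(R)$ for a unital regular ring~$R$. Passing to a regular subring that contains~$1$ and a generator of each principal right ideal does not change the lattice, so we may assume $|R|=|A|$. As~$A$ has infinite length, $R$ is not semisimple. Let~$M$ be given by Proposition~\ref{P:Tree}. By Lemma~\ref{L:Large}, $\LL(M)$ is an expansion of~$A$. It is not split, so (3) fails by Lemma~\ref{L:Split}(2).

If~$A$ is countable, then~$\LL(M)$ has at most~$\aleph_1$ elements, and it is uncountable by Theorem~\ref{T:Weh}.
\end{proof}

\section{A split lattice that is not an ideal}\label{S:M7}

The proof of Theorem~\ref{T:Criterion} enlarges the dimension of the lattice. This may be impossible without frames: as there is no projective plane of order six~\cite{BrRy}, a line with seven points lies in no plane.

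\begin{theorem}\label{T:M7}
There is a split \scml, in the variety generated by~$M_7$, that is not isomorphic to an ideal of any \cml.
\end{theorem}

\begin{proof}
Fix an atom~$a$ of~$M_7$ and let~$\Sigma$ be the set of the six other atoms. Let~$D$ be the disjoint union of two uncountable sets~$D_0$ and~$D_1$. In this proof, $T$ is the set of finite sequences of elements of~$\Sigma^D$, and~$\eta$ ranges over all infinite such sequences. As before, $[\eta]:=\setm{\eta\res n}{n<\omega}$. Let $((i_n,j_n)\mid n<\omega)$ list each element of $\Sigma\times\Sigma$ infinitely often. For all~$\eta$, $n$, and $d\in D$, choose an automorphism~$\rho_{\eta,n,d}$ of~$M_7$ that fixes~$a$ and satisfies
\begin{equation}\label{Eq:rho}
\rho_{\eta,n,d}(i_n)=\eta(n)(d)\ \text{ if }d\in D_0,\qquad
\rho_{\eta,n,d}(j_n)\neq\eta(n)(d)\ \text{ if }d\in D_1.
\end{equation}

A \emph{tail} of~$\eta$ is a set $\setm{\eta\res n}{n\geq m}$. A \emph{pattern} is a finite set~$\Pi$ of pairwise disjoint singletons and tails. For a pattern~$\Pi$ and a finite $E\subseteq D$, let $L(\Pi,E)$ consist of all maps $x\colon T\times D\to M_7$ that vanish outside $(\bigcup\Pi)\times D$ and satisfy the following for each $S\in\Pi$:
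\begin{itemize}
\item $x$ is constant on $S\times(D\setminus E)$, with value~$0$ or~$a$;
\item if~$S$ is a tail of~$\eta$ and $d\in E$, then $\rho_{\eta,n,d}^{-1}\bigl(x(\eta\res n,d)\bigr)$ is the same for all $\eta\res n\in S$.
\end{itemize}
This lattice is isomorphic to $(\set{0,a}\times M_7^E)^\Pi$. It is contained in $L(\Pi',E')$ whenever $E\subseteq E'$ and each member of~$\Pi$ is a union of members of~$\Pi'$. Two distinct branches have finite intersection, so these lattices form a directed system. Their union~$L$ is a \scml.

\emph{The lattice~$L$ is split.} If $L=x\oplus C$ and $x=y\oplus y'$, then $L=y\oplus(y'\vee C)$. It thus suffices to find a complement for the unit~$x$ of each $L(\Pi,E)$. Fix $b\in\Sigma$. Define $z\colon T\times D\to M_7$ to be~$1$ outside $(\bigcup\Pi)\times D$ and~$0$ on $(\bigcup\Pi)\times E$. For $d\notin E$ and $s\in S\in\Pi$, let $z(s,d):=b$ if~$S$ is a singleton, and $z(s,d):=\rho_{\eta,n,d}(b)$ if~$S$ is a tail of~$\eta$ and $s=\eta\res n$. Then~$z$ is a complement of~$x$ in $M_7^{T\times D}$. For $(\Pi',E')$ as above, $L(\Pi',E')$ is closed under $w\mapsto w\wedge z$. As $w=x\vee(w\wedge z)$ for $w\geq x$, the ideal $\setm{y\in L}{y\leq z}$ is a complement of~$x$.

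\emph{The lattice~$L$ is not an ideal.} Suppose that~$L$ is an ideal in a \cml~$K$. For $(s,d)\in T\times D$, let $\ell\in L$ have value~$1$ at $(s,d)$ and~$0$ elsewhere, so that $K\dnw\ell\cong M_7$. If $K\dnw\ell$ were not closed under perspectivity, some atom $q\nleq\ell$ would be perspective to an atom $p\leq\ell$. Then~$\ell$ and $p\vee q$ would be distinct lines, each with at least three points, in the \cml\ $K\dnw(\ell\vee q)$ of length three. That lattice would be a projective plane of order six, which is impossible. Hence $K\dnw\ell$ is neutral. So $x\mapsto x\wedge\ell$ is a homomorphism from~$K$ onto~$M_7$ that extends evaluation at $(s,d)$, and we denote it by $x\mapsto x(s,d)$.

For $s\in T$, let $u_s\in L$ be~$a$ on $\set{s}\times D$ and~$0$ elsewhere, and choose a complement $c_s\in K$ of~$u_s$. Then $c_s(s,d)\in\Sigma$ for all~$d$. Define a sequence~$\eta$ recursively by
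\[
\eta(n)(d):=c_{\eta\res n}(\eta\res n,d).
\]
Let $c\in K$ be a complement of the element of~$L$ that is~$a$ on $[\eta]\times D$ and~$0$ elsewhere. Then $c(s,d)\in\Sigma$ for all $s\in[\eta]$ and $d\in D$. For fixed~$d$, the meet of~$c$ with the element that is~$1$ on $[\eta]\times\set{d}$ and~$0$ elsewhere belongs to~$L$. Hence there are $k_d\in\Sigma$ and $m_d<\omega$ such that
\[
c(\eta\res n,d)=\rho_{\eta,n,d}(k_d),\qquad\text{for all }n\geq m_d.
\]
The pair $(k_d,m_d)$ has a constant value $(i,m)$ on an infinite subset~$D'_0$ of~$D_0$, and a constant value $(j,m')$ on an infinite subset~$D'_1$ of~$D_1$. Choose $n\geq m,m'$ with $(i_n,j_n)=(i,j)$, and set $s:=\eta\res n$. By~\eqref{Eq:rho}, the atoms $c(s,d)$ and $c_s(s,d)$ are equal for $d\in D'_0$ and distinct for $d\in D'_1$. Therefore the element $v:=u_s\wedge(c\vee c_s)$ of~$L$ satisfies $v(s,d)=0$ on~$D'_0$ and $v(s,d)=a$ on~$D'_1$. But for every $v\in L$, the map $d\mapsto v(s,d)$ is constant outside a finite set, a contradiction.
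\end{proof}

\section{\Ban\ functions on face lattices}\label{S:Polytope}

\begin{theorem}\label{T:Polytope}
Every \Ban\ function on the face lattice of a convex polytope of dimension $d\geq2$ is a dual automorphism.
\end{theorem}

\begin{proof}
Let~$f$ be a \Ban\ function on the face lattice~$L$, and set $P:=L\setminus\set{0,1}$. The chains of~$P$ form a simplicial complex, the barycentric subdivision of the boundary of the polytope, which is a $(d-1)$-sphere. The map~$f$ sends~$P$ into~$P$ and chains to chains, so it induces a simplicial self-map~$|f|$ of this sphere.

If~$|f|$ fixed a point, then~$f$ would map the chain carrying that point onto itself. Some $x\in P$ would then be comparable with its complement~$f(x)$, which is impossible. Having no fixed point, $|f|$ is homotopic to the antipodal map. It thus has nonzero degree, so it is surjective. Hence~$f$ maps~$P$ onto~$P$, and it is a bijection of~$L$. An antitone bijection of a finite poset permutes the pairs of comparable elements, so its inverse is antitone as well.
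\end{proof}

\begin{corollary}
The face lattice of the three-dimensional cube is a finite relatively complemented lattice without a \Ban\ function.
\end{corollary}

\begin{proof}
Every interval of length two in a face lattice has four elements, and a finite lattice without three-element intervals is relatively complemented~\cite{Bjor}. The face lattice of the cube has eight atoms and six coatoms, so it has no dual automorphism.
\end{proof}

\section{Problems}\label{S:Pbs}

By Theorem~\ref{T:M7}, a general criterion must take into account the lines and planes that cannot be enlarged.

\begin{problem}
Find an intrinsic characterization of the ideals of \cml s that does not assume a frame.
\end{problem}

The next property holds for right self-injective regular rings. By Proposition~\ref{P:Tree}, for rings of cardinality less than~$2^{\aleph_0}$ it holds only in the semisimple case.

\begin{problem}
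For which unital regular rings is~$\LL(M)$ split for every locally projective module~$M$?
\end{problem}

The lattice $L_{\set{0,1}}$ of Theorem~\ref{T:M3} is not complete, whereas subspace lattices always have \Ban\ functions.

\begin{problem}
Does every continuous geometry have a \Ban\ function?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BaBj}
K. Baclawski and A. Bj\"orner, \emph{Fixed points in partially ordered sets}, Adv. Math. \textbf{31} (1979), 263--287.

\bibitem{BaSt}
S. Bazzoni and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Flat Mittag-Leffler modules over countable rings}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1527--1533.

\bibitem{Bjor}
A. Bj\"orner, \emph{On complements in lattices of finite length}, Discrete Math. \textbf{36} (1981), 325--326.

\bibitem{BrRy}
R.\,H. Bruck and H.\,J. Ryser, \emph{The nonexistence of certain finite projective planes}, Canad. J. Math. \textbf{1} (1949), 88--93.

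\bibitem{FuHa}
L. Fuchs and I. Halperin, \emph{On the imbedding of a regular ring in a regular ring with identity}, Fund. Math. \textbf{54} (1964), 285--290.

\bibitem{Good}
K.\,R. Goodearl, ``Von Neumann Regular Rings'', second edition, Krieger, Malabar, FL, 1991.

\bibitem{GLT2}
G. Gr\"atzer, ``General Lattice Theory'', second edition, Birkh\"auser, Basel, 1998.

\bibitem{Jons60}
B. J\'onsson, \emph{Representations of complemented modular lattices}, Trans. Amer. Math. Soc. \textbf{97} (1960), 64--94.

\bibitem{Jons62}
B. J\'onsson, \emph{Representations of relatively complemented modular lattices}, Trans. Amer. Math. Soc. \textbf{103} (1962), 272--303.

\bibitem{MoRu}
S. Mokri\v{s} and P. R\r{u}\v{z}i\v{c}ka, \emph{A maximal Boolean sublattice that is not the range of a Banaschewski function}, arXiv:1701.07024.

\bibitem{SlTr}
A. Sl\'avik and J. Trlifaj, \emph{Approximations and locally free modules}, Bull. Lond. Math. Soc. \textbf{46} (2014), 76--90.

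\bibitem{Weh1}
F. Wehrung, \emph{Coordinatization of lattices by regular rings without unit and Banaschewski functions}, Algebra Universalis \textbf{64} (2010), 49--67. arXiv:0903.4756.

\bibitem{Weh2}
F. Wehrung, \emph{A non-coordinatizable sectionally complemented modular lattice with a large J\'onsson four-frame}, Adv. in Appl. Math. \textbf{47} (2011), 173--193. arXiv:1003.5158.

\bibitem{Zelm}
J. Zelmanowitz, \emph{Regular modules}, Trans. Amer. Math. Soc. \textbf{163} (1972), 341--355.

\end{thebibliography}
\end{document}
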